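# Calibrating Arbitrary Selections from a Test Martingale

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shafer, Shen, Vereshchagin and Vovk found the increasing functions that turn the running supremum of a test martingale into legitimate evidence. Koolen and Vovk did the same for functions of one upcrossing. We solve the problem for arbitrary functions of the current value and of any number of past values selected in hindsight. Such a function is legitimate for every test supermartingale exactly when it is legitimate for Brownian motion stopped at zero. For functions of past values alone, we give an explicit integral criterion and characterize admissibility. The criterion has a closed form for three selected values and is #P-hard to check for four.

*Key words and phrases:* Calibration, evidence, lookback adjusters, martingales, upcrossings.

## 1. Introduction

A test martingale $(X_t)$ records the fortune of a gambler who risks one dollar betting against a hypothesis. Reporting the best value so far, $X_t^*=\sup_{s\le t}X_s$, overstates the gambler's success. Shafer, Shen, Vereshchagin and Vovk ([18], Theorem 4) determined how much this report must be reduced. For increasing $f$, the process $f(X_t^*)$ always lies below some test supermartingale if and only if

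$$\int_1^\infty f(y)\,y^{-2}\,dy\le1. \tag{1}$$

Hindsight can do much more than select one value. We might report several stretches of data on which the gambler did well, or delete the stretches on which he did badly. Such reports can carry real evidence. A fortune that moves many times between $10^{-3}$ and $10^3$ discredits the hypothesis far more than its supremum suggests.

Suppose, then, that we may select any number of past times $t_1\le\dots\le t_n\le t$ and report a score

$$G\bigl((X_{t_1},\dots,X_{t_n}),X_t\bigr).$$

For which $G$ does the best such report always lie below a test supermartingale? We give three answers.

**Answer 1** (Theorem 1). It is necessary and sufficient that the best report have expectation at most one at every stopping time when $X$ is Brownian motion started at 1 and stopped at 0. No monotonicity, continuity or measurability of $G$ is required. The dominating process is computed from the path of $X$ alone, so it also serves composite hypotheses.

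**Answer 2** (Theorem 2). When $G$ ignores the current value, the condition is an explicit integral inequality extending (1), and the admissible scores can be characterized.

**Answer 3** (Theorem 3). With up to three selected values, the integral has a closed form, which can be evaluated in polynomial time for a finite table of scores. With four, deciding the inequality is #P-hard.

Section 2 discusses earlier work, and Section 3 fixes the terminology. Section 4 proves an approximation lemma, and Sections 5–7 prove the three theorems. Section 8 treats an example with an unlimited number of selected values, in which part of every large loss is forgiven.

## 2. Some History

Dawid et al. [4] showed that in discrete time the guarantee of [18] is achieved by a betting strategy on every path. They also treated the guarantee $cX_t+f(X_t^*)$. The sequel [5] describes all admissible guarantees of the form $F(X_t^*,X_t)$, and it uses stopped Brownian motion to explain the necessity of (1).

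The closest work is that of Koolen and Vovk [12]. They considered a payoff $G(a,b)$ for an upcrossing from $a\le1$ to $b$, decreasing in $a$ and increasing in $b$, and obtained the criterion

$$\int_0^\infty\Bigl(1-\exp\Bigl(-\iint_{G(a,b)\ge u}\frac{da\,db}{(b-a)^2}\Bigr)\Bigr)du\le1.$$

This leaves the case of repeated trading, where the guarantee has more arguments. Particular guarantees for many trades were obtained by Koolen and de Rooij [11], but we know of no earlier characterization. Recent work has gone in other directions: Choe and Ramdas [3] use the functions satisfying (1) to move evidence between filtrations, and Tavyrikov, Goeman and de Heide [19] combine the suprema of several processes.

The idea of reducing such questions to Brownian motion is not ours. Hobson [10] introduced Skorokhod embedding into the pricing of lookback options. Probability-free versions for continuous paths are due to Vovk [21] and Beiglböck et al. [1]. Following Monroe [14], Gushchin and Urusov [9] represented every nonnegative supermartingale as a time change of geometric Brownian motion. For a measurable score, this already bounds the expected report under each fixed probability measure.

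To construct one dominating process for all measures, we use a concave value function in the manner of Dubins and Savage [8] and Beiglböck and Nutz [2]. Lemma 1 lets this method handle arbitrary scores, in continuous time and with jumps, without extra initial capital.

## 3. Mathematical Preliminaries

### 3.1 Test Supermartingales

Time is $\{0,1,\dots\}$ or $[0,\infty)$. In continuous time, paths are right-continuous and filtrations satisfy the usual conditions. A *test supermartingale* is a nonnegative supermartingale with $\mathbf E X_0\le1$. As in [18], we put $X_t=1$ for $t<0$. Almost surely, a test supermartingale that reaches zero stays there.

### 3.2 Words and Scores

A *word* is a finite, possibly empty, sequence of strictly positive numbers, its *letters*. A path $X$ *contains* a word $w\in(0,\infty)^n$ *by time $t$* if $w$ is a limit of words $(X_{t_1},\dots,X_{t_n})$ with $t_1\le\dots\le t_n\le t$. The limit ensures that a path contains its running supremum. It is superfluous for continuous paths and in discrete time.

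A *score* is any function $G(w,x)\in[0,\infty]$ of a word $w$ and a number $x\ge0$. Put

$$G_t^*(X)=\sup\{G(w,X_t): X\text{ contains }w\text{ by time }t\}.$$

We call $G$ a *calibrator* if for every test supermartingale $(X_t,\mathcal F_t)$ there is a test supermartingale $(Y_t,\mathcal F_t)$ such that, almost surely, $Y_t\ge G_t^*(X)$ for all $t$. A calibrator is *admissible* if no other calibrator dominates it pointwise.

A *zigzag* is a word $z=(z_1,\dots,z_m)$ whose differences $z_i-z_{i-1}$, with $z_0=1$, are nonzero and have alternating signs $s_i$. Each word $w$ has a zigzag $z(w)$ as a subsequence. To obtain it, take $(1,w)$, merge consecutive equal letters, delete the interior letters of monotone runs, and remove the initial 1.

For a continuous path $X$ starting at 1, the intermediate value theorem shows that the following are equivalent:

- $X$ contains $w$ by time $t$;
- $X$ contains $z=z(w)$ by time $t$;
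- there are $t_1\le\dots\le t_m\le t$ with $s_i(X_{t_i}-z_i)\ge0$ for all $i$.

If the last inequalities can all be made strict, $X$ *strictly contains* $z$.

A *box* is a product of compact intervals with rational endpoints, all of whose points are zigzags. The empty word forms a box by itself. The signs $s_i$ are constant on a box, and the countably many boxes cover all zigzags.

### 3.3 Brownian Motion

Throughout, $B$ is Brownian motion started at 1 and stopped at its first zero $\zeta$. We use four standard facts.

**(B1)** From $y\ge0$, stopped Brownian motion visits $\alpha>0$ with probability $\varphi_\alpha(y)=\min(y/\alpha,1)$, and visits 0 with probability $\varphi_0(y)=1$. In particular, $B$ contains any given word with positive probability. The supremum of a continuous nonnegative local martingale that starts at 1 and tends to 0 has density $y^{-2}$ on $[1,\infty)$ (see [16]).

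**(B2)** Call a nonnegative martingale $Z_0=1,Z_1,\dots,Z_m$ *finite* if it takes finitely many values. It has the law of $(B_{\tau_0},\dots,B_{\tau_m})$ for some stopping times $0=\tau_0\le\dots\le\tau_m\le\zeta$ (apply [7] at each step).

**(B3)** The amount by which the maximum of unstopped Brownian motion grows, before the path first falls $h$ below that maximum, is exponential with mean $h$. The same holds with directions reversed.

**(B4)** Let $M=\max B$. For each excursion of $B$ below its running maximum completed before $M$ is reached, record its starting level $m$ and lowest value $a$. For each excursion of the subsequent path above its own running minimum, record its starting level $a$ and highest value $b$. Given $M$, the two sets of pairs are independent Poisson processes with intensities

$$\frac{dm\,da}{(m-a)^2}\ \text{ on }\{1<m<M,\ 0<a<m\},\qquad \frac{da\,db}{(b-a)^2}\ \text{ on }\{0<a<b<M\}.$$

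Facts (B3) and (B4) follow from Itô's excursion theory and Williams's decomposition ([17], Chapter XII; [22]).

## 4. Words in a Brownian Path

For a compact set $K$ of words of the same length, let $\sigma(K)$ be the first time by which $B$ contains a word of $K$, or $\infty$ if there is none. This is a stopping time, and it is smaller than $\zeta$ when finite. We show that $B$ can hardly distinguish an arbitrary set of words from a finite subset or from an open superset.

**Lemma 1.** *Let $U$ be a subset of a box, and let $S_1\subseteq S_2\subseteq\cdots$ be finite subsets of $U$ whose union is dense in $U$.*

*(1) Almost surely, for every $t>\sigma(\overline U)$, $B$ strictly contains a word of some $S_k$ by time $t$.*

*(2) For $\delta\in(0,1)$ and $\eta>0$ there are a finite $S\subseteq U$, an open $O\supseteq U$ and an event $N$ with $\mathbf P(N)\le\eta$ having the following property. Outside $N$, whenever $B$ contains a word of $O$ by time $t$,*

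$$\sigma(S)<\infty\quad\text{and}\quad B_{t\vee\sigma(S)}\ge(1-\delta)B_t. \tag{2}$$

*Proof.* We may assume that $U$ is nonempty and that its words have length $m\ge1$. Put

$$C=\bigcup_{z\in\overline U}\{\xi\in\mathbb R^m:s_i(\xi_i-z_i)\ge0\ \forall i\},\qquad C'=\bigcup_{z\in\bigcup_kS_k}\{\xi\in\mathbb R^m:s_i(\xi_i-z_i)>0\ \forall i\}.$$

The first set is closed and the second is open. If $\xi\in C$ and $\lambda>0$, then $\xi+\lambda s\in C'$, where $s=(s_1,\dots,s_m)$. Thus $C\setminus C'$ meets each line parallel to $s$ at most once, and so has Lebesgue measure zero.

Take rational times $0=q_0<p_1<q_1<\dots<p_m<q_m$. Let $\xi_i$ be the maximum (if $s_i=1$) or minimum (if $s_i=-1$) of the unstopped Brownian motion on $[p_i,q_i]$. Given the increments within these intervals, $\xi$ is an invertible affine function of the independent Gaussian increments over the gaps $[q_{i-1},p_i]$. So $\xi$ has a density. Almost surely, none of these countably many vectors lies in $C\setminus C'$.

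Write $\sigma=\sigma(\overline U)$. If $\sigma<\infty$, then $B$ takes the letters of a word of $\overline U$ at times $0<t_1<\dots<t_m=\sigma<\zeta$. Surround these times by disjoint rational intervals ending before $t\wedge\zeta$. The resulting $\xi$ lies in $C$, hence in $C'$. This proves part 1.

For large $k$, the closed $1/k$-neighborhood $K_k$ of $U$ is a compact set of words. Compactness of $[0,\zeta]^m$ and continuity of $B$ show that $\sigma(K_k)\uparrow\sigma$, and that $\sigma(K_k)=\infty$ eventually if $\sigma=\infty$. By part 1, $\sigma(S_k)\downarrow\sigma$ almost surely.

Since $B_\sigma>0$ when $\sigma<\infty$, almost surely one of the following holds for all large $k$: either $\sigma(K_k)=\infty$, or

$$\sigma(S_k)<\infty\quad\text{and}\quad B_{\sigma(S_k)}\ge(1-\delta)\max_{\sigma(K_k)\le t\le\sigma(S_k)}B_t .$$

Choose $k$ so that the event $N$ on which both fail has probability at most $\eta$. Take $S=S_k$, and let $O$ be the interior of $K_k$. ∎

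## 5. Calibrating Selected Values of Test Supermartingales

In condition (3) below, $\mathbf E$ means outer expectation if the integrand is not measurable.

**Theorem 1.** *(1) In discrete time as well as in continuous time, a score $G$ is a calibrator if and only if*

$$\mathbf E\,G_\tau^*(B)\le1\quad\text{for every stopping time }\tau\le\zeta. \tag{3}$$

*(2) Every calibrator lies below an admissible one.*

*(3) For a calibrator $G$, the dominating process $Y$ can be taken to be a measurable functional of the path of $X$ that depends only on $G$. In discrete time there is a Borel function $H\ge0$ such that*

$$1+\sum_{s=1}^tH(x_0,\dots,x_{s-1})(x_s-x_{s-1})\ge G_t^*(x) \tag{4}$$

*for all $t$ and every nonnegative sequence $x_0=1,x_1,\dots$ that stays at zero once it reaches zero.*

*Proof.* We work with the following apparently weaker condition:

$$\text{every real-valued score }F\le G\text{ with finite support satisfies (3).} \tag{5}$$

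*Step 1: necessity.* If $G$ is a calibrator in continuous time, take $X=B$. Optional stopping gives $\mathbf EY_\tau\le1$, hence (3), and (3) implies (5).

If $G$ is a calibrator in discrete time, fix $F$ as in (5) and $\tau\le\zeta$. Let $A$ be the finite set of letters occurring in the support of $F$. Put $\rho_0=0$, and let $\rho_{n+1}$ be the first visit of $B$ to $A\setminus\{B_{\rho_n}\}$ after $\rho_n$. Then $X_n=B_{\rho_n\wedge\tau}$ is a test supermartingale, and $F_n^*(X)=F_\tau^*(B)$ for all large $n$. Fatou's lemma gives (5).

From now on we assume (5). We will construct the processes of part 3 on both time scales, which will also complete the proof of part 1.

*Step 2: a semicontinuous payoff.* Enumerate as $(Q_j,\alpha_j,c_j)$, $j\ge1$, all triples consisting of a box, a rational $\alpha\ge0$ and a rational $c>0$. Let $U_j$ be the set of $z\in Q_j$ that have a *witness*, meaning a pair $(w,x)$ with

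$$z(w)=z,\qquad x\le\alpha_j,\qquad G(w,x)>c_j.$$

Fix $\delta\in(0,1)$. Apply Lemma 1(2) to $U_j$ with $\eta=\delta2^{-j}/c_j$, obtaining $S_j$, $O_j$ and $N_j$. Fix one witness for each $j$ and each $z\in S_j$.

For a finite nonnegative sequence $\omega$ with first term 1 and last term $y$, put

$$g(\omega)=\sup\{c_j\varphi_{\alpha_j}(y):\omega\text{ contains a word of }O_j\},$$

$$V_\delta(\omega)=\sup_Z\mathbf E\,g(\omega,yZ_1,\dots,yZ_m).$$

Here $\sup\varnothing=0$, and $Z$ ranges over finite martingales of all lengths $m\ge0$. On sequences of a given length, $g$ and $V_\delta$ are lower semicontinuous, hence Borel. Also $V_\delta\ge g$.

*Step 3: the initial capital.* We claim that

$$V_\delta(1)\le\frac1{1-\delta}+\delta. \tag{6}$$

Given a stopping time $\tau\le\zeta$, put

$$\gamma_j=c_j\varphi_{\alpha_j}(B_\tau)\,\mathbb I\{B\text{ contains a word of }O_j\text{ by time }\tau\}.$$

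By (B2) and monotone convergence, it suffices to bound $\mathbf E\max_{j\le k}\gamma_j$ by the right side of (6) for all $\tau$ and $k$.

Let $J\le k$ be the first index attaining the maximum. It is known at time $\tau$, so $\tau'=(\tau\vee\sigma(S_J))\wedge\zeta$ is a stopping time. If $\sigma(S_J)<\infty$, choose by a fixed rule a word of $S_J$ contained by time $\tau'$, and let $(w,x)$ be its witness. Then $B$ contains $w$ by time $\tau'$. Let $\tau''$ be the first time from $\tau'$ on at which $B\in\{x,0\}$. If $\sigma(S_J)=\infty$, let $\tau''=\zeta$.

Let $F$ assign to each witness fixed for $S_1,\dots,S_k$ the largest of the corresponding numbers $c_j$, and let it vanish elsewhere. Then $F\le G$ has finite support. By (B1), the conditional probability at time $\tau'$ of reaching $x$ is $\varphi_x(B_{\tau'})\ge\varphi_{\alpha_J}(B_{\tau'})$. Using (5), and then (2) together with $\varphi_\alpha((1-\delta)y)\ge(1-\delta)\varphi_\alpha(y)$, we get

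$$
\begin{aligned}
1\ge\mathbf EF^*_{\tau''}(B)
&\ge\mathbf E\bigl[c_J\varphi_{\alpha_J}(B_{\tau'})\,\mathbb I\{\sigma(S_J)<\infty\}\bigr]\\
&\ge(1-\delta)\Bigl(\mathbf E\gamma_J-\sum_jc_j\mathbf P(N_j)\Bigr)\\
&\ge(1-\delta)(\mathbf E\gamma_J-\delta).
\end{aligned}
$$

This proves (6).

*Step 4: concavity.* Inserting terms between the first and last terms of a sequence cannot decrease $g$, and repeating a term does not change it. The same is therefore true of $V_\delta$.

Let $y=\lambda y_1+(1-\lambda)y_2$, where $0\le y_1<y_2$ and $0<\lambda<1$. A finite martingale may begin by moving from $y$ to $y_1$ or $y_2$. Hence

$$
\begin{aligned}
V_\delta(\omega,y)&\ge\lambda V_\delta(\omega,y,y_1)+(1-\lambda)V_\delta(\omega,y,y_2)\\
&\ge\lambda V_\delta(\omega,y_1)+(1-\lambda)V_\delta(\omega,y_2).
\end{aligned}
$$

So $V_\delta(\omega,\cdot)$ is concave and nonnegative on $[0,\infty)$. If it is finite at one positive point, it is finite and increasing everywhere.

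Call a sequence *feasible* if no zero in it is followed by a positive term. By (6) and induction on the length, $V_\delta$ is finite on feasible sequences. For feasible $\omega$ with last term $x>0$, let $H(\omega)\ge0$ be the right derivative of $V_\delta(\omega,\cdot)$ at $x$. Otherwise put $H(\omega)=0$. Then $H$ is Borel, and for every feasible $(\omega,y)$,

$$V_\delta(\omega,y)\le V_\delta(\omega)+H(\omega)(y-x). \tag{7}$$

Consequently, for any test supermartingale and any deterministic times $0\le t_1<t_2<\cdots$, the sequence $V_\delta(1,X_{t_1},\dots,X_{t_n})$ is a supermartingale with expectations at most $V_\delta(1)$.

*Step 5: continuous time.* For dyadic $s>0$, put

$$Y_s^\delta=\lim_{n\to\infty}V_\delta(1,X_0,X_{2^{-n}},X_{2\cdot2^{-n}},\dots,X_s).$$

The limit is increasing, so $Y^\delta$ is a supermartingale on the dyadic times. So is $\widetilde Y_s=\inf_{k\ge2}Y_s^{1/k}$, and its expectations are at most one by (6). Define $Y_t=\liminf\widetilde Y_s$ as dyadic $s>t$ decreases to $t$. By the regularization theorem ([6], Chapter VI), these right limits exist almost surely and form a right-continuous supermartingale. By Fatou's lemma, $\mathbf EY_0\le1$.

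Suppose $X$ contains $w$ by time $t$. Put $x=X_t$, and take a rational $c$ with $0<c<G(w,x)$. Take a rational $\alpha\ge x$, with $\alpha=0$ if $x=0$. For some $j$ with $(\alpha_j,c_j)=(\alpha,c)$ we have $z(w)\in U_j\subseteq O_j$.

Since $O_j$ is open and $X$ is right-continuous, for every dyadic $s>t$ all sufficiently fine dyadic samples up to $s$ contain a word of $O_j$. Thus $Y_s^\delta\ge c\varphi_\alpha(X_s)$ for every $\delta$, and so $Y_t\ge c\varphi_\alpha(x)$. Letting $\alpha\downarrow x$ and $c\uparrow G(w,x)$ gives $Y_t\ge G(w,X_t)$.

*Step 6: discrete time.* Put $V=\inf_{k\ge2}V_{1/k}$. This function is Borel, is concave in the last term, is unchanged by repeating the last term, and satisfies $V(1)\le1$. It therefore satisfies (7) with its own Borel $H\ge0$. The choice of $j$ in Step 5 shows that $V(x_0,\dots,x_t)\ge G_t^*(x)$. Summing (7) proves (4), and $Y_t=V(1,X_0,\dots,X_t)$ is the required test supermartingale.

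*Step 7: part 2.* Let $G$ be the supremum of a chain of calibrators, and let $F$ be as in (5). For each $\lambda\in(0,1)$, the score $\lambda F$ lies below a member of the chain. So $G$ satisfies (5) and is a calibrator. Zorn's lemma now applies. ∎

By part 3, if $X$ is a test supermartingale under every measure in a composite hypothesis, the same $Y$ works under all of them.

## 6. Calibrating Retrospective Scores

Fix a nonempty set $\mathcal D$ of words that may be reported, such as all words or all words of length $n$. A *retrospective score on $\mathcal D$* is a function $G:\mathcal D\to[0,\infty]$. We regard it as a score that ignores the current value and vanishes outside $\mathcal D$. In this section admissibility is relative to the class of such scores. Write $G_\infty^*=\sup_tG_t^*$.

For any word $z$, let $G^\sharp(z)$ be the supremum of $G$ over the words contained in the polygonal path through $1,z_1,\dots,z_m,0$. For $h>0$, let $\Delta_k(h)$ be the set of words $z=(a_1,b_1,\dots,a_k,b_k)$ with

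$$a_1<1,\qquad b_i-a_i>h\ \ (i\le k),\qquad b_i-a_{i+1}>h\ \ (i<k).$$

On this set $G^\sharp$ is decreasing in each $a_i$ and increasing in each $b_i$, hence Lebesgue measurable. Define

$$\pi(G)=\sup_{h>0}\ e^{-1/h}\sum_{k=0}^\infty h^{-2k}\int_{\Delta_k(h)}G^\sharp(z)\exp\Bigl(-\frac2h\sum_{i=1}^k(b_i-a_i-h)\Bigr)dz, \tag{8}$$

where the integral for $k=0$ is the value of $G^\sharp$ at the empty word.

**Theorem 2.** *Let $G$ be a retrospective score on $\mathcal D$.*

*(1) $G_\infty^*(B)$ is measurable and has expectation $\pi(G)$. For $c\ge0$, the score $cx+G(w)$ is a calibrator if and only if $c+\pi(G)\le1$.*

*(2) If $G$ is a calibrator, it lies below an admissible one.*

*(3) $G$ is an admissible calibrator if and only if $\pi(G)=1$ and, for every $w\in\mathcal D$,*

$$G(w)=\operatorname*{ess\,inf}_{\{B\text{ contains }w\}}G_\infty^*(B). \tag{9}$$

*Proof.* Apply Lemma 1(1) to the sets $Q\cap\{z(w):G(w)>u\}$, for all boxes $Q$ and rational $u\ge0$. This gives a fixed countable family of words such that, almost surely, $G_\infty^*(B)$ is the supremum of $G(w)$ over the members whose zigzags $B$ strictly contains. Measurability follows.

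To compute the expectation we use the $h$-extrema of Neveu and Pitman [15]. Let $a_1$ be the minimum of $B$ before it first rises $h$ above its running minimum. Let $b_1$ be the subsequent maximum before a fall of $h$ from that maximum, and continue alternately until absorption. This gives a random word $z_h=(a_1,b_1,\dots,a_k,b_k)$.

By (B3) and the strong Markov property, the variables

$$1-a_1,\qquad b_1-a_1-h,\qquad b_1-a_2-h,\qquad\dots$$

for the unstopped process are independent exponentials with mean $h$. Absorption follows $b_k$ with probability $e^{-(b_k-h)/h}$, and precedes the first rise with probability $e^{-1/h}$. Multiplying these factors shows that the expression under the supremum in (8) is $\mathbf EG^\sharp(z_h)$.

Since $B$ contains $z_h$ and ends at zero, $G^\sharp(z_h)\le G_\infty^*(B)$. For the other direction, cut $B$ at the times of the letters of $z_h$. Replace each descending piece by its running minimum and each ascending piece by its running maximum. The result traverses the polygonal path through $1,z_h,0$ and stays within $h$ of $B$. So a zigzag strictly contained in $B$ is contained in this polygonal path for all small $h$. Hence $G^\sharp(z_h)\to G_\infty^*(B)$ almost surely as $h\to0$, and Fatou's lemma gives $\mathbf EG_\infty^*(B)=\pi(G)$.

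For every $\tau\le\zeta$ we have $\mathbf E(cB_\tau+G_\tau^*(B))\le c+\pi(G)$. If $\tau$ is the exit time from $(0,L)$, the left side is at least $c+\mathbf E[G_\infty^*(B)\,\mathbb I\{\max B<L\}]$, which tends to $c+\pi(G)$ as $L\to\infty$. Part 1 now follows from Theorem 1. Part 2 follows as in Step 7 of its proof.

Suppose $G$ is admissible. By (B1) it is finite. If $\pi(G)<1$, we could add a positive constant to it on $\mathcal D$. The right side of (9) is always at least $G(w)$. If it were larger, we could increase $G$ at $w$ while leaving $G_\infty^*(B)$ almost surely unchanged. So both conditions hold.

Conversely, suppose they hold and $G'\ge G$ is a calibrator on $\mathcal D$. Comparing expectations gives $(G')_\infty^*(B)=G_\infty^*(B)$ almost surely. Then (9) gives $G'(w)\le G(w)$ for all $w\in\mathcal D$. ∎

When $\mathcal D$ consists of the one-letter words $y\ge1$ and $G=f$ is increasing, $\pi(G)$ is the integral in (1), and (9) says that $f$ is right-continuous. We recover all three parts of Theorem 4 of [18]. For scores that depend on the current value, Theorem 1 gives the criterion and the existence of admissible majorants, but we do not describe those majorants.

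## 7. Three Selected Values and Four

Three values allow us to report a peak, a later trough and a recovery. Four allow two upcrossings.

**Theorem 3.** *(1) If $G$ is a retrospective score on words of length at most three, then*

$$\pi(G)=\int_0^\infty\!\!\int_1^\infty\bigl(1-e^{-\Lambda(M,u)}\bigr)\frac{dM}{M^2}\,du, \tag{10}$$

*where*

$$\Lambda(M,u)=\int_1^M\!\!\int_0^m\frac{\mathbb I\{G^\sharp(m,a,M)>u\}}{(m-a)^2}\,da\,dm+\int_0^M\!\!\int_0^b\frac{\mathbb I\{G^\sharp(M,a,b)>u\}}{(b-a)^2}\,da\,db.$$

*(2) Suppose a retrospective score is given by a finite table of rational words and rational values. Whether it is a calibrator can be decided in polynomial time if the words have length at most three. For words of length four, the problem is #P-hard under polynomial-time Turing reductions.*

*Proof.* We claim that $G_\infty^*(B)$ is almost surely the supremum of the numbers $G^\sharp(m,a,M)$ and $G^\sharp(M,a,b)$ over the points of the two Poisson processes in (B4). Since $B$ contains all these triples, it suffices to show that each word $(x_1,x_2,x_3)$ contained in $B$ is contained in one of their polygonal paths. Shorter words can be padded by repetition. Each of these polygonal paths contains every word contained in the path through $1,M,0$.

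A nonincreasing word is contained in the path through $1,M,0$. If $x_1<x_2$, we may replace the word by $(x_1,x_1,\max(x_2,x_3))$, because a continuous path that contains the new word and ends at zero also contains the old one. So assume $x_1\ge x_2<x_3$, these values being taken at times $t_1\le t_2\le t_3$.

If $M$ has been reached by time $t_2$, then $t_3$ lies in an excursion $(a,b)$ of the second kind, with $a\le x_2$ and $b\ge x_3$. The triple $(M,a,b)$ works. Otherwise let $m\ge x_1$ be the running maximum at $t_2$. If $x_2<m$, then $t_2$ lies in an excursion $(m,a)$ of the first kind with $a\le x_2$, and $(m,a,M)$ works. If $x_2=m$, the path through $1,M,0$ works.

This proves the claim. Hence $\mathbf P(G_\infty^*(B)\le u\mid M)=e^{-\Lambda(M,u)}$, and (10) follows from (B1) and Theorem 2.

Now consider a finite table of words of length at most three. The integrand in (10) is constant in $u$ between consecutive values of $G$. The letters, together with 0 and 1, form a grid, and the indicators in $\Lambda$ depend only on the open grid cells containing their arguments. Let $M$ range over one cell, with left endpoint $l\ge1$.

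If $G^\sharp(M)>u$, then $\Lambda=\infty$. Otherwise the indicators vanish when their two variables of integration lie in equal or adjacent cells, since such a detour creates no new word from the table. Each remaining full rectangle on which an indicator equals one contributes the logarithm of a rational cross-ratio. On both partial strips, $l<m<M$ and $l<b<M$, the indicator equals $\mathbb I\{a<a_0\}$ for the same grid point $a_0<l$. Each strip contributes

$$\ln\frac{(M-a_0)\,l}{(l-a_0)\,M}.$$

Thus $M^{-2}e^{-\Lambda}=C/(M-a_0)^2$ on the cell, with $C$ rational and computable in polynomial time. So (10) can be evaluated exactly in polynomial time.

For the hardness statement we reduce from counting the independent sets of a graph. This is the counting problem for monotone 2-SAT, which is #P-complete [20]. Let the graph have vertices $1,\dots,n$ and $I$ independent sets, and put $\varepsilon=2^{-n}/(8n)$. For each edge $\{i,j\}$ with $i<j$, give the score 1 to the word

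$$(\varepsilon^i,\,2\varepsilon^i,\,\varepsilon^j,\,2\varepsilon^j).$$

This table has polynomial size.

Let $\rho_i$ be the first time $B$ visits $\varepsilon^i$, and let $E_i$ be the event that it visits $2\varepsilon^i$ between $\rho_i$ and $\rho_{i+1}$. The $E_i$ are independent, and each has probability $(1-\varepsilon)/(2-\varepsilon)$, which is within $\varepsilon$ of $1/2$. The probability that $B$ visits $2\varepsilon^i$ after $\rho_{i+1}$ is $\varepsilon/2$. If no such late visit occurs, $B$ contains the word of the edge $\{i,j\}$ exactly when $E_i\cap E_j$ occurs. Therefore

$$\bigl|\pi(G)-(1-2^{-n}I)\bigr|\le2n\varepsilon=2^{-n}/4.$$

The score $G/r$ is a calibrator exactly when $\pi(G)\le r$. Bisection with $n+3$ such questions locates $\pi(G)$ to within $2^{-n}/8$, which determines $I$. ∎

## 8. An Example: Forgiving Large Losses

Deleting a stretch of data on which the gambler's fortune fell from $b$ to $a$ multiplies his later fortune by $b/a$. We allow any number of partial deletions. Fix $q\in[0,1)$ and $\kappa>1$, and define a retrospective score on words of odd length by

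$$T(b_1,a_1,\dots,b_k,a_k,x)=x\prod_{i=1}^k\Bigl(\frac{b_i}{\kappa a_i}\Bigr)^q,\qquad k\ge0.$$

On the logarithmic scale, this forgives the fraction $q$ of each selected loss beyond $\ln\kappa$. Put

$$\theta=\frac{\kappa(1-q)-1}{(\kappa-1)(1-q)}.$$

**Theorem 4.** *Let $f:[1,\infty)\to[0,\infty)$ be increasing, and extend it by zero below 1.*

*(1) If $\kappa(1-q)>1$, then $f(T^\theta)$ is a calibrator if and only if $f$ satisfies (1). Every test supermartingale satisfies*

$$\mathbf P\{T_\infty^*(X)\ge c\}\le c^{-\theta},\qquad c\ge1, \tag{11}$$

*and equality holds for $X=B$.*

*(2) If $\kappa(1-q)\le1$, then $f(T)$ is a calibrator only if $f\le1$.*

*Proof.* Put $r=1-q$ and $h=\ln\kappa$. First suppose $\kappa r>1$, so that $0<\theta\le1$. For $t<\zeta$, let $L_t=\ln B_t$ and

$$D_t=\sup\sum_{i=1}^k(L_{s_i}-L_{t_i}-h),\qquad R_t=\sup_{s\le t}(L_s+D_s),$$

where the first supremum is over $k\ge0$ and $s_1\le t_1\le\dots\le s_k\le t_k\le t$. The process $D$ is Łochowski's downward truncated variation [13].

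On an interval where the oscillation of $L$ is less than $h$, $D$ grows by at most that oscillation. So $D$ and $R$ are finite and continuous. Splitting off the last term of the sum gives

$$D_t=\max\Bigl(0,\ \sup_{s\le t}(R_s-L_s-h)\Bigr).$$

Consequently $\Gamma=R-L-D$ stays in $[0,h]$, $R$ grows only when $\Gamma=0$, and $D$ grows only when $\Gamma=h$.

Put $A=R-rD$, so that $L+qD=A-\Gamma$. Since $A$ can grow only when $R$ does, $\Gamma=0$ at the first time $A$ attains its maximum over $[0,t]$. Hence

$$\ln T_t^*(B)=\max_{s\le t}(L_s+qD_s)=\max_{s\le t}A_s.$$

Consider the following variant of the Azéma–Yor martingales ([17], Section VI.4):

$$K=e^{\theta A}\bigl(1-\theta+\theta e^{-\Gamma}\bigr),\qquad\text{where }e^{-\Gamma}=Be^{D-R}.$$

By Itô's formula, the finite-variation part of $dK$ is

$$\theta e^{\theta A}\Bigl[(1-\theta)(1-e^{-\Gamma})\,dR+\bigl((1-\theta r)e^{-\Gamma}-r(1-\theta)\bigr)\,dD\Bigr].$$

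The first term vanishes because $dR$ is carried by $\{\Gamma=0\}$. The second vanishes because $dD$ is carried by $\{\Gamma=h\}$ and $1-\theta r=\kappa r(1-\theta)$. So $K$ is a positive continuous local martingale on $[0,\zeta)$ with $K_0=1$, and it has a finite limit at $\zeta$. Also $K\le e^{\theta A}$, with equality when $\Gamma=0$, so $\sup K=T_\infty^*(B)^\theta$.

The process $L$ is a time change of Brownian motion with drift $-1/2$, run for infinite time. It therefore has rises and falls larger than $h$ arbitrarily close to $\zeta$. Each such rise forces a visit of $\Gamma$ to 0, and each such fall forces a visit to $h$. During a passage of $\Gamma$ from 0 to $h$ through $(0,h)$, $A$ is constant and $K$ is multiplied by $1-\theta+\theta/\kappa<1$. There are infinitely many such passages, so the limit of $K$ is zero.

By (B1), $T_\infty^*(B)^\theta$ has density $y^{-2}$ on $[1,\infty)$. Almost surely it is a continuity point of $f$, so $\pi(f(T^\theta))$ is the integral in (1). Theorem 2 gives the first assertion. For $1\le d<c$, apply it to $f(y)=d^\theta\,\mathbb I\{y\ge d^\theta\}$. Ville's inequality for the dominating supermartingale gives $\mathbf P\{T_\infty^*(X)>d\}\le d^{-\theta}$. Letting $d\uparrow c$ proves (11), the case $c=1$ being trivial.

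Finally, suppose $\kappa r\le1$. The score $T$ decreases with $\kappa$. Comparing with parameters $\kappa'\downarrow1/r$, whose exponents $\theta$ tend to zero, shows that $T_\infty^*(B)=\infty$ almost surely. Thus $\pi(f(T))=\sup f$, which proves part 2. ∎

For $q=0$ we have $\theta=1$, and (11) is Ville's inequality. For $q=1/2$ and $\kappa=10$ we have $\theta=8/9$. With these parameters, suppose the fortune passes through

$$1,\quad10^3,\quad10^{-3},\quad10^3,\quad10^{-3},\quad10^3.$$

Its supremum gives the $p$-value $10^{-3}$. But $T^*=10^8$, so (11) gives the $p$-value $10^{-64/9}<10^{-7}$, and each further oscillation divides this by more than 100. By (B1), a calibrator that uses a bounded number of selected values stays bounded on this path however long the oscillation continues.

## References

[1] Beiglböck, M., Cox, A. M. G., Huesmann, M., Perkowski, N. and Prömel, D. J. (2017). Pathwise superreplication via Vovk's outer measure. *Finance Stoch.* **21** 1141–1166.

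[2] Beiglböck, M. and Nutz, M. (2014). Martingale inequalities and deterministic counterparts. *Electron. J. Probab.* **19**, no. 95.

[3] Choe, Y. J. and Ramdas, A. (2024). Combining evidence across filtrations. arXiv:2402.09698.

[4] Dawid, A. P., de Rooij, S., Shafer, G., Shen, A., Vereshchagin, N. and Vovk, V. (2011). Insuring against loss of evidence in game-theoretic probability. *Statist. Probab. Lett.* **81** 157–162.

[5] Dawid, A. P., de Rooij, S., Grünwald, P., Koolen, W. M., Shafer, G., Shen, A., Vereshchagin, N. and Vovk, V. (2011). Probability-free pricing of adjusted American lookbacks. arXiv:1108.4113.

[6] Dellacherie, C. and Meyer, P.-A. (1982). *Probabilities and Potential B.* North-Holland, Amsterdam.

[7] Dubins, L. E. (1968). On a theorem of Skorohod. *Ann. Math. Statist.* **39** 2094–2097.

[8] Dubins, L. E. and Savage, L. J. (1965). *How to Gamble If You Must.* McGraw-Hill, New York.

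[9] Gushchin, A. and Urusov, M. (2013). Processes that can be embedded in a geometric Brownian motion. arXiv:1310.1172.

[10] Hobson, D. G. (1998). Robust hedging of the lookback option. *Finance Stoch.* **2** 329–347.

[11] Koolen, W. M. and de Rooij, S. (2013). Switching investments. *Theoret. Comput. Sci.* **473** 61–76.

[12] Koolen, W. M. and Vovk, V. (2014). Buy low, sell high. *Theoret. Comput. Sci.* **558** 144–158.

[13] Łochowski, R. (2009). Truncated variation, upward truncated variation and downward truncated variation of Brownian motion with drift: their characteristics and applications. arXiv:0912.4533.

[14] Monroe, I. (1978). Processes that can be embedded in Brownian motion. *Ann. Probab.* **6** 42–56.

[15] Neveu, J. and Pitman, J. (1989). Renewal property of the extrema and tree property of the excursion of a one-dimensional Brownian motion. *Séminaire de Probabilités XXIII* 239–247.

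[16] Nikeghbali, A. and Yor, M. (2006). Doob's maximal identity, multiplicative decompositions and enlargements of filtrations. *Illinois J. Math.* **50** 791–814.

[17] Revuz, D. and Yor, M. (1999). *Continuous Martingales and Brownian Motion*, 3rd ed. Springer, Berlin.

[18] Shafer, G., Shen, A., Vereshchagin, N. and Vovk, V. (2011). Test martingales, Bayes factors and $p$-values. *Statist. Sci.* **26** 84–101.

[19] Tavyrikov, Y., Goeman, J. J. and de Heide, R. (2026). E-processes in a common filtration: a dependence structure for merging p-values. arXiv:2612.26661.

[20] Valiant, L. G. (1979). The complexity of enumeration and reliability problems. *SIAM J. Comput.* **8** 410–421.

[21] Vovk, V. (2012). Continuous-time trading and the emergence of probability. *Finance Stoch.* **16** 561–609.

[22] Williams, D. (1974). Path decomposition and continuity of local time for one-dimensional diffusions, I. *Proc. London Math. Soc.* (3) **28** 738–768.
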